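\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand\E{\mathbb E}
\newcommand\hE{\hat{\mathbb E}}
\newcommand\hP{\hat{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\betac{\beta_{\mathrm{cond}}}
\newcommand\betaks{\beta_{\mathrm{KS}}}
\newcommand\lamc{\lambda_{\mathrm{cond}}}
\newcommand\lamks{\lambda_{\mathrm{KS}}}
\newcommand\zv{\zeta_{\mathrm{var}}}
\newcommand\zc{\zeta_{\mathrm{cl}}}
\newcommand\PHI{\boldsymbol\Phi}
\newcommand{\bck}[1]{\langle #1\rangle}
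\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The location and the order of the condensation phase transition in the regular $k$-SAT model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bapst and Coja-Oghlan located the condensation phase transition of random regular $k$-SAT for large $k$ and degrees $d$ below the satisfiability threshold.
We locate it for all $k\geq3$ and all $d$, and we determine its order in every case.
If $k=3$ and $d\geq14$, the transition occurs exactly at the Kesten--Stigum bound, which gives the critical temperature in closed form, and it is of third order.
In all other cases in which the transition occurs, it precedes the Kesten--Stigum bound strictly and is of second order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The cavity method predicts that a sufficiently dense random constraint satisfaction problem \emph{condenses} when it is cooled: its partition function drops exponentially below the replica symmetric value~\cite{pnas}.
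This can happen in two ways.
A new solution of the cavity equations may take over abruptly while the old one is still locally stable.
Or the old solution may survive until it loses stability at the Kesten--Stigum bound, where a new one grows out of it continuously.
The two scenarios should leave different singularities in the free energy.
This paper decides between them for random regular $k$-SAT, for every clause length and every degree.

Fix $k\geq3$ and an even $d\geq2$, and let $n$ run through the integers with $k\mid dn$.
Each of $n$ Boolean variables has $d$ \emph{clones}, of which $d/2$ are positive and $d/2$ are negative literals.
The formula $\PHI$ is obtained by matching the clones uniformly at random to the positions of $dn/k$ clauses of length $k$ \cite{BC,Rathi}.
With $E_{\PHI}(\sigma)$ the number of clauses violated by the assignment $\sigma$, put
\[
Z_{\PHI}(\beta)=\sum_\sigma e^{-\beta E_{\PHI}(\sigma)},\qquad
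\phi(\beta)=\lim_{n\to\infty}\frac1n\E[\ln Z_{\PHI}(\beta)].
\]
We will not need the existence of the limit.
The functions of $\beta$ under the limit are convex and $d/k$-Lipschitz, and all statements below hold for each of their subsequential limits $\phi$.
As in~\cite{BC}, a point $\beta>0$ is \emph{smooth} if $\phi$ is real analytic near $\beta$, and a \emph{phase transition} otherwise.

Bapst and Coja-Oghlan~\cite[Theorem~1.1]{BC} treated $k$ larger than an unspecified constant $k_0$ and $d$ up to the satisfiability threshold.
They identified $\betac\in(0,\infty]$ such that all $\beta<\betac$ are smooth and $\betac$, if finite, is a phase transition.
Their theorem leaves open small $k$, large $d$, and the nature of the singularity.

\subsection{Results}
For $\beta\geq0$ let $\lambda=\lambda(\beta)$ be the solution in $[0,1)$ of
\begin{equation}\label{eqLambda}
\lambda\Big(\frac2{1+\lambda}\Big)^k=1-e^{-\beta}.
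\end{equation}
The left side increases on $[0,1/(k-1)]$ and then decreases to $1$.
Hence $\beta\mapsto\lambda$ is an analytic diffeomorphism of $[0,\infty)$ onto an interval $[0,\lambda_\infty)$.
Define
\[
\cF(\beta)=\ln2+\frac dk\ln(1-\lambda)-\frac d2\ln(1-\lambda^2).
\]
This is the annealed free energy.
The number $\betac=\betac(d,k)$ in the following theorems is defined in~\eqref{eqBetac} below.

\begin{theorem}\label{Thm_main}
For all $k\geq3$ and all even $d\geq2$ we have $\betac>0$ and
\[
\phi(\beta)=\cF(\beta)\quad\mbox{for all }\beta\leq\betac,\qquad\qquad
\phi(\beta)<\cF(\beta)\quad\mbox{for all }\beta>\betac.
\]
In particular, every $\beta\in(0,\betac)$ is smooth, and $\betac$ is a phase transition if it is finite.
\end{theorem}

Let $\lamks=((d-1)(k-1))^{-1/2}$.
The \emph{Kesten--Stigum bound} $\betaks$ is given by $\lambda(\betaks)=\lamks$ if $\lamks<\lambda_\infty$, and by $\betaks=\infty$ otherwise.
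The main result is the following dichotomy.

\begin{theorem}\label{Thm_order}
We always have $\betac\leq\betaks$. Suppose that $\betac<\infty$.
\begin{enumerate}
\item If $k\geq4$, or if $k=3$ and $d\leq12$, then $\betac<\betaks$ and
\[\cF(\beta)-\phi(\beta)=\Theta\big((\beta-\betac)^2\big)\qquad\mbox{as }\beta\downarrow\betac.\]
\item If $k=3$ and $d\geq14$, then $\betac=\betaks$ and
\[\cF(\beta)-\phi(\beta)=\Theta\big((\beta-\betac)^3\big)\qquad\mbox{as }\beta\downarrow\betac.\]
\end{enumerate}
\end{theorem}

Thus the transition is of second order in the first case and of third order in the second.
We do not identify the constants hidden in $\Theta(\cdot)$, nor do we study further transitions beyond $\betac$.
For $k=3$ we have $\lambda_\infty=\sqrt5-2$, so $\betaks<\infty$ exactly when $d\geq10$.
Hence Theorem~\ref{Thm_order} and~\eqref{eqLambda} yield an explicit formula.

\begin{corollary}
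For every even $d\geq14$,
\[
\betac(d,3)=-\ln\bigg(1-\frac{16(d-1)}{(1+\sqrt{2d-2})^3}\bigg).
\]
For $d=10$ and $d=12$ the right side is finite and strictly larger than $\betac(d,3)$.
\end{corollary}

It remains to define $\betac$. For $x\in[-1,1]^k$ let
\[
w_\lambda(x)=\frac1{1-\lambda}\bigg(\prod_{i=1}^k(1+\lambda x_i)-\lambda\prod_{i=1}^k(1+x_i)\bigg).
\]
Let $\cP_0$ be the set of probability measures on $[-1,1]$ with mean zero.
Given $\pi\in\cP_0$, draw $x_j,x_{ij}$ independently from $\pi$ and set
\[
\zc=w_\lambda(x_1,\ldots,x_k),\qquad
\zv=\frac12\sum_{s=\pm1}\prod_{i=1}^dw_\lambda\big((-1)^is,x_{i2},\ldots,x_{ik}\big).
\]
With $\Lambda(z)=z\ln z$ and $\inf\emptyset=\infty$, define
\begin{gather}
\cB(\pi,\lambda)=\E\Lambda(\zv)-\frac{d(k-1)}k\E\Lambda(\zc),\qquad B(\lambda)=\max_{\pi\in\cP_0}\cB(\pi,\lambda),\nonumber\\
\betac=\inf\{\beta>0:B(\lambda(\beta))>0\}.\label{eqBetac}
\end{gather}
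Since $\cP_0$ is weakly compact and $\cB$ is continuous, the maximum exists and $B$ is continuous.
Moreover $B\geq\cB(\delta_0,\lambda)=0$.
In the range of~\cite{BC} the two definitions of $\betac$ agree, as both give the first phase transition.

\subsection{Outline and related work}
Variational formulas like~\eqref{eqBetac} go back to Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a~\cite{CKPZ}.
They were extended to further models in~\cite{CEJKK,CKM} and to prescribed degrees in~\cite{CHLMPP}; see~\cite{CWZ} for the hard-core and Potts models on regular graphs.
The general theorems draw the constraints independently, so they do not cover regular $k$-SAT, where the signs are balanced at each variable.
The proof of Theorem~\ref{Thm_main} adapts their strategy.
It combines the Aizenman--Sims--Starr scheme~\cite{ASS} in a planted model, the pinning lemma~\cite{Montanari,RT}, and an interpolation bound in the style of~\cite{FL,PT} and of the regular versions in~\cite{CP,SSZ}.
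The weights $w_\lambda$ are a positive temperature form of those of Achlioptas and Peres~\cite{AP}.

For large $k$ and zero temperature, Sly, Sun and Zhang~\cite{SSZ} computed the free energy of regular NAE-SAT in the condensed phase, and He, Li and Yang~\cite{HLY} located condensation in uniformly random $k$-SAT.
For the latter model Panchenko~\cite{Panchenko} proved the M\'ezard--Parisi formula.
The number of solutions of regular $k$-SAT is studied in~\cite{CW}.
None of these results determines the order of the transition in the present model.

The closest precursors of Theorem~\ref{Thm_order} concern the tightness of the Kesten--Stigum bound.
Expanding around the trivial fixed point at that bound is a known technique~\cite{RSZ,Sly}, and it gives the strict inequality in~(1).
Tightness is harder, because fixed points far from the trivial one must be excluded.
Gu and Polyanskiy~\cite{GPo}, Gu and Pandey~\cite{GPa} and Gu~\cite{Gu} did this for several models on hypertrees that are invariant under a global spin flip, with applications to condensation in NAE-SAT.
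A $3$-SAT clause lacks this invariance.
Moreover, the local expansion changes sign at $d=13.5$, so there is very little room at $d=14$.
We therefore compare Belief Propagation with Gaussian messages by an inequality that is accurate at small degrees.
It is based on the Fourier transform of log-likelihood ratios, a standard tool in coding theory~\cite{RU}.
Finally, the cubic upper bound in~(2) comes from varying the temperature and the strength of the planting separately, in the spirit of Nishimori's comparison of matched and mismatched temperatures~\cite{Nishimori}.

Section~\ref{Sec_outline} derives both theorems from six propositions, which are proved in Sections~\ref{Sec_inter}--\ref{Sec_three}.

\subsection{Notation and preliminaries}
The parameters $\lambda,\kappa$ always range over a compact subset of $[0,\lambda_\infty)$.
Constants $c,C>0$ and those implicit in $O(\cdot)$ may depend on this set and on $d,k$.
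To \emph{reweight} a probability measure by $V\geq0$ is to multiply it by $V/\E V$.
We write $\mu_j=\mu_j(\pi)$ for the $j$th moment of $\pi$, a dot for the derivative in $\lambda$, and
\[\varkappa=(d-1)(k-1)\lambda^2.\]
Let $e_j$ be the elementary symmetric polynomials, $a_j=\lambda+\cdots+\lambda^{j-1}$, and $q(x)=(1+x)/(1+\lambda x)$. Then
\begin{equation}\label{eqw}
w_\lambda(x)=1-\sum_{j=2}^ka_je_j(x)=\frac{\prod_i(1+\lambda x_i)}{1-\lambda}\Big(1-\lambda\prod_iq(x_i)\Big).
\end{equation}
The function $q$ is increasing, $q(-1)=0$ and $\lambda q(1)^k=1-e^{-\beta}$.
So $w_\lambda$ is positive on $[-1,1]^k$.
Both $\zc$ and $\zv$ are positive multi-affine polynomials with constant term $1$ and no linear terms.

\section{Outline}\label{Sec_outline}

\subsection{From formulas to the variational problem}
A \emph{partial formula} $G$ consists of $m\leq dn/k$ clauses whose positions are mapped injectively to clones.
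The remaining clones are \emph{free}.
Under an assignment $\sigma$ the \emph{sign} of a clone is $+1$ if its literal is false and $-1$ otherwise.
Exactly half of the $dn$ signs are $+1$.
With $s_a(\sigma)\in\{\pm1\}^k$ the signs in clause $a$, let
\[
W_\lambda(G)=2^{-n}\sum_\sigma\prod_aw_\lambda(s_a(\sigma)),
\]
and let $\bck{\cdot}_\lambda$ be the average over independent samples from the corresponding Gibbs measure.
By~\eqref{eqw},
\[Z_{\PHI}(\beta)=e^{n\cF(\beta)}W_\lambda(\PHI).\]

The \emph{planted model} $\hP_\kappa$ is the law of a uniformly random partial formula with a given number of clauses, reweighted by $W_\kappa$.
Taking $m=dn/k-\lceil n^{3/4}\rceil$ clauses, define
\[
\Psi_n(\lambda,\kappa)=\frac1n\hE_\kappa[\ln W_\lambda(G)].
\]
Deleting a clause changes $\ln W_\lambda$ by $O(1)$, and $\hP_0$ is uniform.
Therefore $\phi(\beta)-\cF(\beta)=\lim\Psi_n(\lambda,0)$.

\begin{proposition}\label{Prop_inter}
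For $\pi\in\cP_0$ and $0<\gamma<1$ we have $\phi(\beta)-\cF(\beta)\leq\cR_\gamma(\pi,\lambda)/\gamma$, where
\[\cR_\gamma(\pi,\lambda)=\ln\E[\zv^\gamma]-\frac{d(k-1)}k\ln\E[\zc^\gamma].\]
\end{proposition}

Note that $\cR_1=0$, that $\partial_\gamma\cR_\gamma=\cB$ at $\gamma=1$, and that $\partial_\gamma^2\cR_\gamma$ is bounded.
Hence for a maximizer $\pi$ we get $\cR_{1-h}\leq-hB+Ch^2$.
Taking $C$ large and $h=B/(2C)$ gives, whenever $B(\lambda)>0$,
\begin{equation}\label{eqGap}
\cF(\beta)-\phi(\beta)\geq cB(\lambda)^2.
\end{equation}

\begin{proposition}\label{Prop_planted}
We have $-o(1)\leq\Psi_n(\lambda,\lambda)\leq B(\lambda)+o(1)$.
If $B(\lambda)=0$, then $\Psi_n(\lambda,0)=o(1)$.
\end{proposition}

\subsection{Maximizers and Belief Propagation}
Given $\pi\in\cP_0$, define random variables $V>0$ and $X\in[-1,1]$ by
\begin{equation}\label{eqBP}
\prod_{i=1}^{d-1}w_\lambda\big((-1)^is,x_{i2},\ldots,x_{ik}\big)=V(1+sX)\qquad(s=\pm1).
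\end{equation}
Then $\E V=1$ and $\E[VX]=0$.
The Belief Propagation operator $\cT_\lambda:\cP_0\to\cP_0$ sends $\pi$ to the law of $X$ reweighted by $V$.

\begin{proposition}\label{Prop_max}
Let $\lambda>0$ and let $\pi$ maximize $\cB(\cdot,\lambda)$. Then $\cT_\lambda\pi=\pi$ and
\[\liminf_{h\downarrow0}\frac{B(\lambda+h)-B(\lambda)}h\geq c\lambda\mu_2(\pi)^2.\]
In particular $B$ is non-decreasing. Moreover $B(\lambda)=0$ for small $\lambda$.
\end{proposition}

Near $\delta_0$ the functional is described by the following expansions.
Let $\pi_\eps$ be uniform on $\{\pm\sqrt\eps\}$.

\begin{proposition}\label{Prop_local}
Put $b=d(k-1)\lambda^2$. If $\varkappa\lambda\leq1$, then for all $\pi\in\cP_0$,
\begin{equation}\label{eqLocal1}
\cB(\pi,\lambda)\leq\tfrac b4(\varkappa-1)\mu_2^2+O(\mu_2^3).
\end{equation}
For every $\lambda$,
\begin{equation}\label{eqLocal2}
\cB(\pi_\eps,\lambda)=\tfrac b4(\varkappa-1)\eps^2+O(\eps^3),\qquad
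\cR_{1/2}(\pi_\eps,\lambda)=-\tfrac b{16}(\varkappa-1)\eps^2+O(\eps^3).
\end{equation}
If $\varkappa=1$, then
\begin{equation}\label{eqLocal3}
\cB(\pi_\eps,\lambda)=\frac b6\Big(\frac{k-2}2(1+4\lambda+\lambda^2)-1+(k-1)\lambda^2\Big)\eps^3+O(\eps^4).
\end{equation}
\end{proposition}

\subsection{Clauses of length three}
The bracket in~\eqref{eqLocal3} is positive for $k\geq4$.
For $k=3$ it equals $(5\lambda-1)(1+\lambda)/2$ with $\lambda^{-2}=2(d-1)$, so it is positive for $d\leq12$ and negative for $d\geq14$.
In the last case we show that there are no distant fixed points either, and we bound $\cF-\phi$ in terms of $B$.

\begin{proposition}\label{Prop_KS}
Let $k=3$, $d\geq14$ and $\lambda=\lamks+\delta$ with $\delta\geq0$ small.
Then every fixed point of $\cT_\lambda$ satisfies $\mu_2\leq C\delta$.
\end{proposition}

\begin{proposition}\label{Prop_cubic}
Let $k=3$ and suppose that $B(\lambda_0)=0$ for some $0<\lambda_0<1/5$.
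Then there is $C$ such that
\[\liminf_{n\to\infty}\Psi_n(\lambda_0+\delta,0)\geq-CB(\lambda_0+2\delta)\qquad\mbox{whenever }0<2\delta\leq1/5-\lambda_0.\]
\end{proposition}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
By Proposition~\ref{Prop_max} and continuity, $\betac>0$, and $B(\lambda(\beta))=0$ if and only if $\beta\leq\betac$.
Now apply Proposition~\ref{Prop_planted} and~\eqref{eqGap}.
The last assertion follows since $\cF$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_order}]
By~\eqref{eqLocal2}, $B(\lambda)>0$ if $\varkappa>1$. Hence $\betac\leq\betaks$.
Assume $\betac<\infty$ and let $\lamc=\lambda(\betac)$.

(1) We claim that $\lamc<\lamks$.
This is clear if $\lamks\geq\lambda_\infty$.
Otherwise~\eqref{eqLocal3} gives $B(\lamks)>0$, and the claim follows by continuity.
Thus on a right neighborhood of $\lamc$ we have $B>0$ and $\varkappa\leq1-c$.
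By~\eqref{eqLocal1}, the second moments of the maximizers are bounded away from zero there.
Proposition~\ref{Prop_max} yields $B(\lambda)\geq c(\lambda-\lamc)$, and~\eqref{eqGap} gives $\cF-\phi\geq c(\beta-\betac)^2$.
Conversely, $\phi$ is convex and equals $\cF$ up to $\betac$. So
\[\phi(\beta)\geq\cF(\betac)+\cF'(\betac)(\beta-\betac)\geq\cF(\beta)-C(\beta-\betac)^2.\]

(2) Propositions~\ref{Prop_max} and~\ref{Prop_KS} together with~\eqref{eqLocal1} show that $B(\lamks+\delta)\leq C\delta^3$ for small $\delta\geq0$.
In particular $\lamc=\lamks$.
As $\lamks\leq26^{-1/2}<1/5$, Proposition~\ref{Prop_cubic} gives $\cF-\phi\leq C\delta^3$ at $\lambda=\lamks+\delta$.
For the converse apply Proposition~\ref{Prop_inter} with $\gamma=1/2$ and $\pi=\pi_\eps$, where $\eps$ is a small constant multiple of $\delta$.
By~\eqref{eqLocal2} this gives $\cF-\phi\geq c\delta^3$.
\end{proof}

\section{The interpolation bound}\label{Sec_inter}

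\emph{This section is devoted to Proposition~\ref{Prop_inter}. We abbreviate $c_\beta=1-e^{-\beta}$.}

\medskip
Let $\eta,\eta_j,\eta_{ij}$ be independent copies of $q(x)/q(1)\in[0,1]$, where $x$ has law $\pi$ reweighted by $(1+\lambda x)^\gamma$. Put
\[
z_{\rm cl}=1-c_\beta\prod_{j=1}^k\eta_j,\qquad
z_{\rm var}=\prod_{i\leq d/2}\Big(1-c_\beta\prod_{j=2}^k\eta_{ij}\Big)+\prod_{d/2<i\leq d}\Big(1-c_\beta\prod_{j=2}^k\eta_{ij}\Big).
\]
With $N=\int(1+\lambda x)^\gamma\,\mathrm d\pi$, equation~\eqref{eqw} gives
\[
\E[\zc^\gamma]=\frac{N^k}{(1-\lambda)^\gamma}\E[z_{\rm cl}^\gamma],\qquad
\E[\zv^\gamma]=N^{d(k-1)}\bigg(\frac{(1-\lambda^2)^{d/2}}{2(1-\lambda)^d}\bigg)^\gamma\E[z_{\rm var}^\gamma].
\]
The powers of $N$ cancel in $\cR_\gamma$, so the proposition is equivalent to
\begin{equation}\label{eqInter}
\gamma\phi(\beta)+\frac{d(k-1)}k\ln\E[z_{\rm cl}^\gamma]\leq\ln\E[z_{\rm var}^\gamma].
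\end{equation}

Let $\chi_i(\sigma)$ indicate that clone $i$ is false.
Consider a system with $m_1,m_2,m_3$ constraints of the respective forms
\[
1-c_\beta\chi_{i_1}\cdots\chi_{i_k},\qquad1-c_\beta\chi_i\,\eta_2\cdots\eta_k,\qquad1-c_\beta\eta_1\cdots\eta_k.
\]
All clones are drawn uniformly without replacement, and each constraint has its own copies of $\eta$.
Let $Z$ be the sum over $\sigma$ of the product of all constraints.
Put $f(m_1,m_2,m_3)=\E\ln\E_\eta[Z^\gamma]$, where $\E_\eta$ averages over the $\eta$'s only; put $f=0$ if there are not enough clones.
Fix $\eps>0$ and $M=(1-\eps)dn/k$.
For $t\in[0,1]$ let $m_1,m_2,m_3$ be independent Poisson variables with means $(1-t)M$, $tkM$ and $(1-t)(k-1)M$. Then
\[
\frac{\mathrm d}{\mathrm dt}\E f=M\,\E[-\Delta_1f+k\Delta_2f-(k-1)\Delta_3f],
\]
where $\Delta_j$ is the increment in $m_j$.
Except with exponentially small probability there are at least $\eps n$ free clones.
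So, at a cost of $o(1)$, the clones of the added constraint may be drawn independently from the free ones.

Condition on the clones of the existing constraints.
If the added constraint is $1-c_\beta Y$, the increment is $\ln\E'[(1-c_\beta\bck Y)^\gamma]$.
Here $\E'$ is $\E_\eta$ reweighted by $Z^\gamma$, and $\bck\cdot$ is the Gibbs average.
Write $(1-c_\beta y)^\gamma=1-\sum_{l\geq1}b_ly^l$, where $b_l\geq0$ and $\sum b_l<1$.
Expanding the logarithm, the increment becomes
\[
-\sum_{r\geq1}\frac1r\sum_{l_1,\ldots,l_r}\prod_{j=1}^rb_{l_j}\E'[\bck Y^{l_j}].
\]
Fix $l_1,\ldots,l_r$.
For each $j$ independently, draw the existing $\eta$'s according to $\E'$ and then $l_j$ Gibbs samples.
Let $\alpha$ be the fraction of free clones that are false in all these samples, and let $\alpha_0=\prod_j\E[\eta^{l_j}]$.
For the three kinds of constraints, $\prod_j\E'[\bck Y^{l_j}]$ is the mean of $\alpha^k$, $\alpha\alpha_0^{k-1}$ and $\alpha_0^k$, respectively.
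Since $\alpha^k-k\alpha\alpha_0^{k-1}+(k-1)\alpha_0^k\geq0$, we obtain $\frac{\mathrm d}{\mathrm dt}\E f\geq-o(n)$.

One constraint changes $\ln Z$ by at most $\beta$.
Hence, up to $O(\eps)+o(1)$, the values of $\E f/n$ at $t=0$ and $t=1$ are the left and the right side of~\eqref{eqInter}.
Letting $\eps\to0$ completes the proof.\qed

\section{The planted model}\label{Sec_planted}

\emph{Here we establish Propositions~\ref{Prop_planted} and~\ref{Prop_cubic}.}

\subsection{Concentration}
Consider partial formulas with $n$ variables, $m$ clauses and $L=dn-km\geq n^{3/4}$.
We also allow a bounded number $p$ of \emph{pins}.
A pin occupies a random clone not used otherwise, and it contributes a factor $1+Js$ to the weight of $\sigma$, where $s$ is the sign of the clone and $J=\pm1$ is uniform.
The planted model is again obtained by reweighting by $W_\kappa$.

Draw $G$ from $\hP_\kappa$ and then $\sigma^*$ from $\bck\cdot_\kappa$.
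Every assignment has $dn/2$ signs of each kind, so the pair can also be generated as follows.
\begin{itemize}
\item Choose $\sigma^*$ uniformly.
\item Give the clauses independent sign patterns with law $2^{-k}w_\kappa$, and give $L$ further positions independent uniform signs. Condition on the sum of all signs being zero.
\item Match the clones uniformly to the positions of the same sign. The first $p$ further positions become pins, with $J$ equal to their sign.
\end{itemize}
All signs have mean zero before conditioning, by~\eqref{eqw}.
By the local limit theorem the conditioning event has probability $\Theta(n^{-1/2})$.
As $\E W_\kappa$ is the ratio of this probability to its value for $\kappa=0$, we have $\E W_\kappa=\Theta(1)$.
Let $S(\sigma)$ be the average sign of the free clones.

\begin{lemma}\label{Lem_conc}
Let $a=\hE_\kappa[\ln W_\lambda]$.
\begin{enumerate}
\item If a law $\mathbb Q$ has relative entropy at most $K$ with respect to $\hP_\kappa$, then $|\E_{\mathbb Q}[\ln W_\lambda]-a|\leq C\sqrt{n(K+\ln n)}$.
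\item We have $\hE_\kappa\big[(\bck{S^2}_\kappa+1/L)(\sqrt n\ln n+|\ln W_\lambda-a|)\big]=o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Degrees are bounded and $w_\lambda$ is positive, so pins that agree with $\sigma^*$ change $\ln W_\lambda$ by $O(1)$.
We may therefore ignore them in $\ln W_\lambda$.
Swapping two clones changes $\ln W_\lambda$ by $O(1)$.
Given $\sigma^*$ and the signs of the positions, Azuma's inequality applies to the matching.
The conditional mean does not depend on $\sigma^*$.
It is a Lipschitz function of the signs, because two balanced sign vectors at Hamming distance $2j$ differ by $j$ swaps.
Extend it to a Lipschitz function on $\{\pm1\}^{dn}$ and apply McDiarmid's inequality before conditioning.
This gives a number $a'$ with
\[\hP_\kappa[|\ln W_\lambda-a'|\geq u]\leq C\sqrt n\,e^{-u^2/(Cn)}\qquad(u\geq0).\]
Hence $\hE_\kappa\exp((\ln W_\lambda-a')^2/(2Cn))=O(\sqrt n)$.
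The entropy inequality yields $\E_{\mathbb Q}(\ln W_\lambda-a')^2=O(n(K+\ln n))$.
Applying this to $\mathbb Q$ and to $\hP_\kappa$ proves~(1).

Likewise, Hoeffding's inequality gives $S(\sigma^*)^2\leq L^{-1}\ln^2n$ with probability $1-O(n^{-10})$.
So the expectation in~(2) is $O(L^{-1}\sqrt n\ln^3n)=o(1)$.
\end{proof}

We will use~(2) through the following observation.
Let $\zeta$ be a fixed multi-affine polynomial without linear terms, evaluated at the signs of distinct random free clones. Then
\begin{equation}\label{eqNoLinear}
\E[\bck\zeta_\kappa\mid G]=\zeta(0)+O(\bck{S^2}_\kappa+1/L).
\end{equation}

\subsection{Proof of Proposition~\ref{Prop_planted}}
Let $\kappa=\lambda$ and drop the index.
The relative entropy of $\hP$ with respect to the uniform law is $\hE\ln W-\ln\E W=n\Psi_n(\lambda,\lambda)+O(1)$.
This proves the lower bound.
If $\Psi_n(\lambda,\lambda)=o(1)$, then Lemma~\ref{Lem_conc}(1), with the uniform law as the reference measure, gives $\Psi_n(\lambda,0)=o(1)$.
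It remains to prove the upper bound.

Suppose that $G'$ extends a uniformly random $G$ by an independent gadget of bounded size, attached to random free clones.
Suppose that $W(G')=W(G)Y$ with $Y=\bck\zeta$, where $\zeta$ is positive, has no linear terms and satisfies $\zeta(0)=1$.
Under the law reweighted by $W(G')$, the mean of $\ln W(G')$ is
\begin{equation}\label{eqCavity}
\frac{\hE[Y\ln W(G)+\Lambda(Y)]}{\hE Y}=\hE\ln W(G)+\hE\Lambda(Y)+o(1),
\end{equation}
by~\eqref{eqNoLinear} and Lemma~\ref{Lem_conc}(2).

Fix a large integer $T$ and let $p$ be uniform on $\{0,\ldots,T-1\}$.
Let $N\to\infty$ and $L=k\lceil N^{3/4}\rceil$.
For $n\equiv N\pmod k$ with $N^{0.9}\leq n\leq N$, let $A_n$ be the planted mean of $\ln W$ with $n$ variables, $m=(dn-L)/k$ clauses and $p$ pins, averaged over $p$.
We claim that
\begin{equation}\label{eqASS}
A_{n+k}-A_n\leq kB(\lambda)+O(T^{-1/2})+o(1).
\end{equation}
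Summing over $n$ and letting $N\to\infty$ and then $T\to\infty$ gives the upper bound.

Let $G$ have $n$ variables, $m-(k-1)d$ clauses and $p$ pins.
The model of $A_n$ is $G$ plus $(k-1)d$ clauses.
The corresponding $\zeta$ is a product of $(k-1)d$ copies of $\zc$ on disjoint arguments; call its Gibbs average $Y_{\rm cl}$.

In the model of $A_{n+k}$, condition on the event that none of the $kd$ clones of the last $k$ variables is pinned and no two of them share a clause.
By the above description of the planted model, this event has probability $1-O(1/n)$.
By the tail bound in the proof of Lemma~\ref{Lem_conc}, conditioning on it changes $A_{n+k}$ by $o(1)$.
Now delete these variables, the clauses containing them, and the lowest-numbered further clauses, until $kd$ clauses are gone.
Under the uniform law what remains is a copy of $G$, independent of the shape of the deleted gadget.
For each shape the polynomial $\zeta$ is as required in~\eqref{eqCavity}.
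With probability $1-O(L/n)$ no deleted clone was free.
Then $\zeta$ is a product of $k$ copies of $\zv$; call its Gibbs average $Y_{\rm var}$. Thus
\[A_{n+k}-A_n=\hE[\Lambda(Y_{\rm var})-\Lambda(Y_{\rm cl})]+o(1).\]

Next we use the pinning argument of~\cite{Montanari,RT}.
List the clones outside the clauses of $G$ in random order.
Let $h_j$ be the conditional entropy of the sign of the $(j+1)$st under $\sigma^*$, given the clauses, the order and the first $j$ signs.
Then $\ln2\geq h_0\geq h_1\geq\cdots\geq0$.
The Gibbs measure is the conditional law of $\sigma^*$ given $G$.
So the mean relative entropy between the joint Gibbs law of $r$ random free signs and the product of their marginals is $\sum_{i<r}(h_p-h_{p+i})$.
Its average over $p$ is at most $r^2/T$.
By Pinsker's inequality we may replace each sign $s_i$ in $Y_{\rm var},Y_{\rm cl}$ by $\bck{s_i}$, at a cost of $O(T^{-1/2})$.

Up to an error $o(1)$, these numbers are independent samples from the empirical law of $\bck{s_i}$ over the free clones.
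Its mean is $\bck S$, which tends to zero in probability.
So it is within $o(1)$ in total variation of some $\pi_G\in\cP_0$.
Finally, $\E\Lambda$ is additive over products of independent factors with mean one.
Therefore $A_{n+k}-A_n=k\,\hE\cB(\pi_G,\lambda)+O(T^{-1/2})+o(1)$, which implies~\eqref{eqASS}.\qed

\subsection{Proof of Proposition~\ref{Prop_cubic}}
Let $k=3$ and $0\leq\lambda,\kappa\leq1/5$; all errors $o(1)$ are uniform in this range.
Draw $G$ from $\hP_\kappa$ with one clause fewer than in the definition of $\Psi_n$.
Let $s$ be the vector of signs of three independent random free clones.
Put $Y_j=\bck{e_j(s)}_\lambda$ and
\[
U_\lambda=\bck{1-w_\lambda(s)}_\lambda=\lambda\big(Y_2+(1+\lambda)Y_3\big),\qquad
U'_\lambda=-\bck{\dot w_\lambda(s)}_\lambda=Y_2+(1+2\lambda)Y_3.
\]
Then $|U_\lambda|\leq4\lambda+\lambda^2\leq0.84$.
Differentiating $\E[W_\kappa\ln W_\lambda]/\E W_\kappa$ clause by clause gives
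\begin{equation}\label{eqDer}
\partial_\lambda\Psi_n=-\frac d3\hE_\kappa\bigg[\frac{(1-U_\kappa)U'_\lambda}{1-U_\lambda}\bigg]+o(1),\qquad
\partial_\kappa\Psi_n=-\frac d3\hE_\kappa\big[U'_\kappa\ln(1-U_\lambda)\big]+o(1).
\end{equation}
Indeed, one clause changes $\E W_\kappa$ by a factor $1+o(1)$.
The second derivative formula has one more term, a bounded multiple of $\hE_\kappa[\bck{\dot w_\kappa}_\kappa(\ln W_\lambda(G)-n\Psi_n)]$ with distinct clones.
This term is $o(1)$ by~\eqref{eqNoLinear} and both parts of Lemma~\ref{Lem_conc}.

For two Gibbs samples let $R$ be the average of $s_i(\sigma^1)s_i(\sigma^2)$ over the free clones.
Let $Q=Q(\lambda,\kappa)=\hE_\kappa\bck{R^2}_\lambda$ and $\rho(\kappa)=Q(\kappa,\kappa)$.
Averaging over the three clones turns $Y_2^2$ into $\bck{3R^2+6RS(\sigma^1)S(\sigma^2)}_\lambda$ and $Y_3^2$ into $\bck{R^3}_\lambda$.
The term $\bck{RS(\sigma^1)S(\sigma^2)}_\lambda$ is the average of $\bck{s_iS}_\lambda^2\geq0$.
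Hence, in $L^2$,
\[\sqrt{3Q}\leq\|Y_2\|\leq3\sqrt Q,\qquad\|Y_3\|\leq\sqrt Q,\]
where the upper bound on $\|Y_2\|$ is the triangle inequality.
Further, $U_\lambda U'_\lambda=\lambda[(Y_2+(1+\frac32\lambda)Y_3)^2-\frac14\lambda^2Y_3^2]$.
So every random variable $h$ with $1/2\leq h\leq6.25$ satisfies
\begin{equation}\label{eqCoercive}
\hE_\kappa[hU_\lambda U'_\lambda]\geq\lambda\big(\tfrac12(\sqrt3-1.3)^2-0.0625\big)Q\geq0.03\lambda Q.
\end{equation}

We apply this twice.
First write $U'_\lambda/(1-U_\lambda)=U'_\lambda+U_\lambda U'_\lambda/(1-U_\lambda)$ and take $h=1/(1-U_\lambda)$.
Since $\hE_\kappa U'_\lambda=\hE_\kappa\bck{3S^2+(1+2\lambda)S^3}_\lambda\geq0$, equation~\eqref{eqDer} and Cauchy--Schwarz give
\begin{equation}\label{eqDiffIneq}
\partial_\lambda\Psi_n\leq-c\lambda Q+C\sqrt{\rho Q}+o(1),\qquad|\partial_\kappa\Psi_n|\leq C\sqrt{\rho Q}+o(1).
\end{equation}
Second, let $\lambda=\kappa$ and $h=-\ln(1-U_\kappa)/U_\kappa$.
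Now $\hE_\kappa U'_\kappa=o(1)$, so $\frac{\mathrm d}{\mathrm d\kappa}\Psi_n(\kappa,\kappa)\geq c\kappa\rho(\kappa)-o(1)$.
By Proposition~\ref{Prop_planted},
\begin{equation}\label{eqRho}
\int_0^\lambda\kappa\rho(\kappa)\,\mathrm d\kappa\leq CB(\lambda)+o(1).
\end{equation}

As $B(\lambda_0)=0$ and $\rho\leq1$, it follows that $\int_0^{\lambda_0}\sqrt\rho=o(1)$.
Hence $\Psi_n(\lambda_0+\delta,0)=\Psi_n(\lambda_0+\delta,\lambda_0)+o(1)$.
From there follow the path $(\lambda,\kappa)=(\lambda_0+\delta+t,\lambda_0+2t)$, $0\leq t\leq\delta$.
By~\eqref{eqDiffIneq}, the derivative of $\Psi_n$ along it is at most
\[-c\lambda_0Q+3C\sqrt{\rho Q}+o(1)\leq C'\rho(\kappa)+o(1).\]
The path ends on the diagonal, where $\Psi_n\geq-o(1)$.
Integrating and using~\eqref{eqRho} proves the proposition.\qed

\section{The variational problem}\label{Sec_var}

\emph{This section contains the proofs of Propositions~\ref{Prop_max} and~\ref{Prop_local}. We write $w=w_\lambda$.}

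\subsection{Proof of Proposition~\ref{Prop_max}}
By~\eqref{eqBP}, $\zv=Vw(X,x_{d2},\ldots,x_{dk})$. Thus
\begin{equation}\label{eqSplit}
\Lambda(\zv)=V\Lambda\big(w(X,x_{d2},\ldots,x_{dk})\big)+\Lambda(V)\,w(X,x_{d2},\ldots,x_{dk}).
\end{equation}
Let $\cC(\nu_1,\ldots,\nu_k)=\int\Lambda(w)\,\mathrm d\nu_1\cdots\mathrm d\nu_k$ and $\nu=\cT_\lambda\pi-\pi$.
The signed measure $\nu$ annihilates affine functions.
In particular it annihilates the last term of~\eqref{eqSplit} as a function of $x_{d2}$.
All $d(k-1)$ arguments of $\zv$ play the same role, so
\[
\frac{\mathrm d}{\mathrm dt}\cB(\pi+t\nu,\lambda)\Big|_{t=0}
=d(k-1)\big[\cC(\cT_\lambda\pi,\nu,\pi,\ldots,\pi)-\cC(\pi,\nu,\pi,\ldots,\pi)\big]=d(k-1)\,\cC(\nu,\nu,\pi,\ldots,\pi).
\]
Insert the product form of~\eqref{eqw} and $\Lambda(1-z)=-z+\sum_{l\geq2}z^l/(l(l-1))$.
Terms that are affine in one of the first two arguments drop out, leaving
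\[
\cC(\nu,\nu,\pi,\ldots,\pi)=\frac1{1-\lambda}\sum_{l\geq2}\frac{\lambda^l}{l(l-1)}\bigg(\int(1+\lambda x)q^l\,\mathrm d\nu\bigg)^2\bigg(\int(1+\lambda x)q^l\,\mathrm d\pi\bigg)^{k-2}.
\]
At a maximizer this is at most zero, while the integrals against $\pi$ are positive.
Hence $\int(1+\lambda x)q^l\,\mathrm d\nu=0$ for all $l\geq2$.
The same holds for $l=0,1$, where the integrand is affine.
Since $q$ is injective, $\nu=0$.

Next we differentiate in $\lambda$ with $\pi$ fixed.
Each monomial of $\dot w$ has degree at least two, so $\dot w(X,x_{d2},\ldots,x_{dk})$ has mean zero given $(V,X)$.
By~\eqref{eqSplit} and $\cT_\lambda\pi=\pi$, each of the $d$ factors in $\zv$ contributes $\E[\dot w\ln w]$, with arguments drawn independently from $\pi$.
Therefore $\partial_\lambda\cB=\frac dk\E[\dot w\ln w]$.
Moreover, $\dot w$ is orthogonal to every function of a single argument. So~\eqref{eqw} gives
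\[
\E[\dot w\ln w]=\sum_{j=2}^k\dot a_j\binom kj\sum_{l\geq1}\frac{\lambda^l}l\,\E[xq(x)^l]^j\,\E[q(x)^l]^{k-j}.
\]
All terms are non-negative, because $q$ is increasing and $\E x=0$.
We have
\[\E[xq(x)]=(1-\lambda)\,\E\frac{x^2}{1+\lambda x}\geq\frac{1-\lambda}{1+\lambda}\mu_2,\qquad\E q(x)\geq\frac1{1+\lambda}.\]
Thus the term $j=2$, $l=1$ is at least $c\lambda\mu_2^2$.
Since $B(\lambda+h)\geq\cB(\pi,\lambda+h)$, the bound on the derivative follows.
As $B$ is continuous, it is non-decreasing.

Finally, $V$ is bounded and $|X|\leq C\lambda\sum_{i,j}|x_{ij}|$.
Hence $\mu_2(\cT_\lambda\pi)\leq C\lambda^2\mu_2(\pi)$.
For small $\lambda$ the only fixed point is therefore $\delta_0$, and $B(\lambda)=0$.\qed

\subsection{Proof of Proposition~\ref{Prop_local}}
Let $r=k-1$, and write $\zeta=1+\sum_{|I|\geq2}\rho_Ix^I$ for either of $\zc,\zv$.
A pair of arguments in the same clause has $\rho_I=-\lambda$.
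There are $\binom k2$ such pairs in $\zc$ and $d\binom r2$ in $\zv$.
Their net number in $\cB$ is $d\binom r2-\frac{dr}k\binom k2=-dr/2$.
The other $\binom d2r^2$ pairs in $\zv$ have $\rho_I=\pm\lambda^2$.

Substitute $\pi=\delta_0+(\pi-\delta_0)$ for each argument and expand.
By Taylor's theorem, a term with $j$ factors $\pi-\delta_0$ is $O(\mu_2^j)$.
The terms with $j\leq1$ vanish, and a pair $I$ contributes
\[\E\Lambda(1+\rho_Ix_1x_2)=\sum_{j\geq2}\frac{(-\rho_I)^j\mu_j^2}{j(j-1)}.\]
Consequently
\[\cB(\pi,\lambda)\leq\frac{dr}2\sum_{j\geq2}\frac{\lambda^j\mu_j^2}{j(j-1)}\big(\varkappa\lambda^{j-2}-1\big)+O(\mu_2^3),\]
which implies~\eqref{eqLocal1}.

For $\pi=\pi_\eps$, Taylor expansion around $\zeta=1$ gives $\ln\E\sqrt\zeta=-\frac{\eps^2}8\sum_{i<j}\rho_{ij}^2+O(\eps^3)$ and
\[
\E\Lambda(\zeta)=\frac{\eps^2}2\sum_{i<j}\rho_{ij}^2+\eps^3\sum_{i<j<l}\Big(\frac12\rho_{ijl}^2-\rho_{ij}\rho_{jl}\rho_{il}\Big)+O(\eps^4).
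\]
This yields~\eqref{eqLocal2}.
In the cubic term, a triple within one clause contributes $u=\frac12\lambda^2(1+4\lambda+\lambda^2)$.
A triple meeting two clauses contributes $\lambda^2u$, and one meeting three clauses contributes $-\lambda^6$.
For $\varkappa=1$ the coefficient of $\eps^3$ in $\cB$ is therefore
\[
\bigg[d\binom r3-\frac{dr}k\binom k3+d(d-1)\binom r2r\lambda^2\bigg]u-\binom d3r^3\lambda^6
=\frac{dr(r-1)}6u-\frac{dr\lambda^2}6\cdot\frac{d-2}{d-1}.
\]
Since $(d-2)/(d-1)=1-r\lambda^2$, this is~\eqref{eqLocal3}.\qed

\section{Belief Propagation for clauses of length three}\label{Sec_three}

\emph{It remains to prove Proposition~\ref{Prop_KS}. From now on $k=3$, $D=d-1\geq13$ and $\lambda=(2D)^{-1/2}+\delta$ with $\delta\geq0$ small.}

\subsection{Preliminaries}
The estimates below reduce to seven polynomial inequalities, which we collect first.

\begin{fact}\label{Fact_poly}
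Each of the following polynomials is positive on $[0,z_1]$.
\[
\begin{array}{l|c|c|c}
&z_1&z_0&\mbox{remainder, rounded}\\\hline
P_1=3-15z-11.5z^2+164z^3+471z^4&0.78&0.16&1.025+1.632z\\
P_2=0.66-0.67z-0.2z^2-0.6z^3-z^4+3.2z^5&0.78&0.6&0.385-0.348z\\
P_3=0.0286-0.2187z+0.4408z^2+0.087z^3-0.195z^4-0.0867z^5&0.9&0.25&0.00096+0.0041z\\
P_4=3.38-31.1z+70.1z^2+34z^3-32.3z^4-40.5z^5-14.4z^6-1.4z^7&0.9&0.205&0.083+0.425z\\
P_5=0.48+0.51z-14.79z^2+29.26z^3+9.06z^4-10.73z^5-5.15z^6&0.9&0.3&0.134+0.005z\\
P_6=0.058-0.124z+0.053z^2+0.14z^3&1.125&0.5&0.00975+0.034z\\
P_7=0.0115+0.024z-0.376z^2+1.045z^3-0.73z^4&0.78&0.3&0.00665+0.0017z
\end{array}
\]
\end{fact}
\begin{proof}
Divide by $(z-z_0)^2$.
The remainder is listed in the table, and it is positive on $[0,z_1]$.
In each case the quotient is positive at $0$ and at $z_1$, and its coefficients change sign at most once.
By Descartes' rule the quotient is positive on $[0,z_1]$.
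\end{proof}

\subsection{A multiplicative transform}
We have
\[
w_\lambda(s,x_1,x_2)=(1-\lambda x_1x_2)(1-s\lambda\xi),\qquad\xi=\frac{x_1+x_2+(1+\lambda)x_1x_2}{1-\lambda x_1x_2}.
\]
For $\pi\in\cP_0$ let $\hat\pi\in\cP_0$ be the law of $\lambda\xi$ under $\pi\otimes\pi$ reweighted by $1-\lambda x_1x_2$.
Denote its moments by $\hat\mu_j$.
It is supported in $[-0.78,0.78]$, because $\lambda(3+\lambda)/(1-\lambda)=0.7797\ldots$ at $\lambda=26^{-1/2}$.

Let $t$ be a real random variable with density $\frac12\operatorname{sech}(\pi t/2)$ (here $\pi=3.14\ldots$), and put $\tau=1+t^2$.
Then $\E_te^{\mathrm ith}=\operatorname{sech}h$.
The even moments of $t$ are $1,1,5,61,1385,\ldots$, so $\E_t\tau^4=1664$.
For $\nu\in\cP_0$ define
\[
f_t(x)=(1+x)^{(1+\mathrm it)/2}(1-x)^{(1-\mathrm it)/2}=\sqrt{1-x^2}\,e^{\mathrm it\operatorname{artanh}x},\qquad g_\nu(t)=\int f_t\,\mathrm d\nu,
\]
with $f_t(\pm1)=0$. Direct calculation shows that $f_t''=-\tau f_t/(1-x^2)^2$ and
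\begin{equation}\label{eqF1}
f_t(x)f_t(y)=(1+xy)f_t\Big(\frac{x+y}{1+xy}\Big),\qquad\E_t[f_t(x)f_t(y)]=\frac{(1-x^2)(1-y^2)}{1+xy}.
\end{equation}
In particular $\E_tg_\nu=1-\mu_2(\nu)$, and a product of transforms is again a transform.
Also $f_t(-x)=\overline{f_t(x)}$.
Writing $g=g_{\hat\pi}$, the equation $\cT_\lambda\pi=\pi$ thus gives
\begin{equation}\label{eqFixed}
g_\pi=g^{d/2}\,\bar g^{d/2-1}=|g|^{D-1}g.
\end{equation}

Besides $\mu_2$ we track the higher even moments and the odd moments. Let
\[
\Upsilon(x)=8\big(1-\sqrt{1-x^2}\big)-4x^2=4\big(1-\sqrt{1-x^2}\big)^2=\sum_{j\geq1}x^{2j+2}\prod_{i=2}^j\frac{2i-1}{2i+2},
\]
and define
\[
H(\nu)=\int\Upsilon\,\mathrm d\nu,\qquad\omega(\nu)^2=6\sum_{j\geq3\text{ odd}}\frac{\mu_j(\nu)^2}{j(j-1)}.
\]
Then $g_\nu(0)=1-\mu_2(\nu)/2-H(\nu)/8$ and $H(\nu)\leq4\mu_2(\nu)$.

\begin{lemma}\label{Lem_var}
If $\cT_\lambda\pi=\pi$, then with $u=\mu_2+H(\pi)/4$,
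\[
\omega(\pi)\leq\omega(\hat\pi),\qquad
u+0.23u^2+0.073u^3\leq D\hat\mu_2+\frac{D^2H(\hat\pi)}{52},\qquad
1-\mu_2\geq(1-\hat\mu_2)^D.
\]
\end{lemma}
\begin{proof}
The function $\E_t[f_t(x)/\tau]$ vanishes at $\pm1$ and has second derivative $-1/(1-x^2)$.
So it equals $-\sum_\pm\Lambda((1\pm x)/2)$.
By~\eqref{eqF1}, $\E_t[f_t(x)f_t(y)/\tau]$ is $\Lambda(1+xy)$ plus terms that are affine in $x$ or in $y$.
Integrate both variables against the odd part of $\nu$, which annihilates affine functions.
This gives $\omega(\nu)^2=6\,\E_t[(\im g_\nu)^2/\tau]$.
The first claim follows from~\eqref{eqFixed} and $|g|\leq1$.

At $t=0$ equation~\eqref{eqFixed} reads $2D(1-(1-u/2)^{1/D})=D\hat\mu_2+DH(\hat\pi)/4$.
The left side is
\[u+\frac{D-1}{4D}u^2+\frac{(D-1)(2D-1)}{24D^2}u^3+\cdots,\]
with non-negative coefficients.
Since $D\geq13$, the second claim follows.

Expanding~\eqref{eqF1} in powers of $xy$ gives $\E_t|g|^2=\sum_{j\geq0}(\hat\mu_j-\hat\mu_{j+2})^2\geq(1-\hat\mu_2)^2$.
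If $\nu$ is symmetric, the denominator in~\eqref{eqF1} may be replaced by $1-x^2y^2$, whence $\E_t[g_\nu g_{\nu'}]\geq\E_tg_\nu\,\E_tg_{\nu'}$.
As $|g|^2$ is the transform of a symmetric law, the third claim follows from~\eqref{eqFixed}.
\end{proof}

\subsection{Gaussian messages}
For $v>0$ let
\[
\psi(v)=1-\E_te^{-v\tau/2},\qquad
\bar\theta(v)=\Big(4+\frac1v+\frac1{1+6v}\Big)^{-1},\qquad
\Gamma(\eps)=\eps+\eps^2+\frac{\eps^3}3+\frac{3\eps^4}4.
\]

\begin{lemma}\label{Lem_Gauss}
There is $\theta=\theta(v)\in[0,\bar\theta(v)]$ such that $\psi''(v)=-(2-6\theta)\psi'(v)$ and
\begin{equation}\label{eqGauss}
\E_t\big[e^{-v\tau/2}(1-\re f_t(y))\big]\leq\psi'(v)\big(y^2+\theta\,\Upsilon(y)\big)\qquad(|y|<1).
\end{equation}
Moreover, for $0<\eps\leq0.78$,
\begin{equation}\label{eqGamma}
\psi(\Gamma(\eps))\leq\eps,\qquad\frac1D\,\bar\theta\Big(\frac{D-1}D\Gamma(\eps)\Big)\leq\frac{12\eps}{169(1+3\eps)}.
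\end{equation}
\end{lemma}
\begin{proof}
Let $h$ have law $N(0,v)$ reweighted by $\cosh h$, and let $x=\tanh h$.
The law of $x$ is symmetric with transform $e^{-v\tau/2}$.
By~\eqref{eqF1}, the left side of~\eqref{eqGauss} equals
\[\E\frac{(1-x^2)^2y^2}{1-x^2y^2}=\E[(1-x^2)^2]\sum_{j\geq0}\theta_jy^{2j+2},\qquad\theta_j=\E^*[x^{2j}],\]
where under $\E^*$ the density of $h$ is proportional to $e^{-h^2/(2v)}\operatorname{sech}^3h$.
Put $\theta=\theta_1$.
Comparing coefficients with $\re f_t(y)=1-\frac\tau2y^2+\frac{\tau(\tau-4)}{24}y^4+\cdots$ gives $\E[(1-x^2)^2]=\psi'$ and $\theta\psi'=\psi'/3+\psi''/6$.

Integration by parts yields
\begin{equation}\label{eqStein}
\E^*[hx^{2j-1}]=v\big((2j-1)\theta_{j-1}-(2j+2)\theta_j\big)\qquad(j\geq1).
\end{equation}
The left side is at least $\theta_j$. Therefore
\[\theta_j\leq\frac{(2j-1)v}{1+(2j+2)v}\theta_{j-1}\leq\frac{2j-1}{2j+2}\theta_{j-1},\]
which proves~\eqref{eqGauss}.
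The power series of $\operatorname{artanh}$ shows that $hx-x^2\geq hx^3/3$.
By~\eqref{eqStein} with $j=1,2$,
\[v(1-4\theta)-\theta\geq v(\theta-2\theta_2)\geq\frac{v\theta}{1+6v}.\]
That is, $\theta\leq\bar\theta$.

We have $2-6\bar\theta(v)=(2+16v+12v^2)/(1+11v+24v^2)$.
Multiplying out and discarding non-negative terms gives
\[\Gamma'^2(2+16\Gamma+12\Gamma^2)-\Gamma''(1+11\Gamma+24\Gamma^2)\geq\eps^2P_1(\eps)\geq0.\]
Hence $(\psi\circ\Gamma)''=\psi'(\Gamma)\big(\Gamma''-(2-6\theta)\Gamma'^2\big)\leq0$.
Since $\psi(0)=0$ and $(\psi\circ\Gamma)'(0)=1$, we get $\psi(\Gamma(\eps))\leq\eps$.

Both $\bar\theta(v)/v$ and $(D-1)/D^2$ are decreasing, so it suffices to prove the last inequality for $D=13$. We have
\[
\eps(1+7\Gamma)-\big(1-\tfrac23\eps\big)\Gamma(1+6\Gamma)
=\eps^2\Big[\tfrac23-\tfrac23\eps-\tfrac7{36}\eps^2-\tfrac7{12}\eps^3-\eps^4+\big(\tfrac{31}9-\tfrac{11}8\eps+\tfrac94\eps^2\big)\eps^5\Big]\geq\eps^2P_2(\eps)\geq0.
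\]
Thus $\frac1\Gamma+\frac1{1+6\Gamma}\geq\frac1\eps-\frac23$.
Also $\frac1\Gamma\geq\frac1\eps-1$. Consequently
\[\frac1{\bar\theta(12\Gamma/13)}\geq4+\frac1{12\Gamma}+\frac1\Gamma+\frac1{1+6\Gamma}\geq\frac{13}{12}\Big(\frac1\eps+3\Big).\qedhere\]
\end{proof}

\subsection{The clause step}
For $\eps\geq0$ let
\[
s^*=\eps+0.9115\eps^2+0.18\eps^3,\qquad H^*=\eps^2(3.14+20\eps+14\eps^2),\qquad\omega^*=\eps^2(0.06+0.08\eps).
\]
Call $\pi\in\cP_0$ \emph{$\eps$-tame} if
\begin{equation}\label{eqTame}
\mu_2\leq\eps,\qquad H(\pi)\leq3.2\eps^2,\qquad\omega(\pi)\leq\omega^*.
\end{equation}

\begin{lemma}\label{Lem_clause}
Let $\pi$ be $\eps$-tame with $0<\eps\leq\sqrt5/2$. Then, up to factors $1+O(\delta)$ on the right sides,
\[
D\hat\mu_2\leq\mu_2+0.9115\mu_2^2+0.18\eps^3\leq s^*,\qquad D^2H(\hat\pi)\leq H^*,\qquad\omega(\hat\pi)\leq0.99\,\omega^*.
\]
\end{lemma}
\begin{proof}
We may assume $\mu_2>0$. Put $z=0.8\eps\leq0.9$.

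\emph{Moments of $\pi$.}
With $u=1/(1+\sqrt{1-x^2})\in[1/2,1]$ we have $\Upsilon(x)=x^2(8u-4)$, and $x^2=(2u-1)/u^2$ is concave in $u$.
Jensen's inequality under $\pi$ reweighted by $x^2$ gives $\mu_4\leq H/(1+H/(4\mu_2))^2$, where $H=H(\pi)$.
This bound increases in $\mu_2$, and it increases in $H$ as long as $H\leq4\mu_2$.
Further, $x^6\leq\frac{27}{64}\Upsilon(x)$ and $|x|^5\leq0.52\,\Upsilon(x)$, as one sees by maximizing over $\sqrt{1-x^2}$. Hence
\begin{equation}\label{eqMoments}
\mu_j\leq b_4:=\frac{3.2\eps^2}{(1+z)^2}\ \ (j\geq4\mbox{ even}),\quad
\mu_j\leq b_6:=1.35\eps^2\ \ (j\geq6\mbox{ even}),\quad
|\mu_j|\leq\frac{j-1}2\,\omega^*\ \ (j\mbox{ odd}).
\end{equation}
Note that $b_4/\eps=4z/(1+z)^2\leq1$.

\emph{Moments of $\hat\pi$.}
Let $F_i=(1-\lambda x_1x_2)\varphi_i(\xi)$, where
\[\varphi_1=\xi^2/2,\qquad\varphi_2=\xi^3,\qquad\varphi_3=\Upsilon(\lambda\xi)/(4\lambda^4).\]
With expectations over $\pi\otimes\pi$ and $\varkappa=2D\lambda^2=1+O(\delta)$,
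\[D\hat\mu_2=\varkappa\,\E F_1,\qquad\hat\mu_3=\lambda^3\,\E F_2,\qquad D^2H(\hat\pi)=\varkappa^2\,\E F_3.\]
Each $F_i$ is a power series in $\lambda,x_1,x_2$ with non-negative coefficients, convergent slightly beyond $(26^{-1/2},1,1)$.
So, up to factors $1+O(\delta)$, we may set $\lambda=26^{-1/2}$ and bound the series term by term using~\eqref{eqMoments}.

The required sums of coefficients have closed forms.
For a power series $h$ let $[j]h$ be its $j$th coefficient, and let
\[
\mathsf Eh=\sum_{j\text{ even}}[j]h=\frac{h(1)+h(-1)}2,\qquad
\mathsf Oh=\sum_{j\text{ odd}}\frac{j-1}2[j]h=\frac{h'(1)+h'(-1)-h(1)+h(-1)}4.
\]
With $a=(1+x_2)(1+\lambda x_2)$ we have $\xi=x_2+ax_1/(1-\lambda x_1x_2)$.
So the coefficients of $x_1^0,x_1^2,x_1^4$ in $F_i$ are
\[
\varphi_i,\qquad\tfrac12a^2\varphi_i'',\qquad\tfrac12\lambda^2x_2^2a^2\varphi_i''+\tfrac13\lambda x_2a^3\varphi_i'''+\tfrac1{24}a^4\varphi_i'''',
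\]
with $\varphi_i$ and its derivatives evaluated at $x_2$.
Applying one functional in each variable gives the following rounded values.
\[
\begin{array}{c|cccccccc}
&[0]\mathsf E&[0]\mathsf O&[2][2]&[2]\mathsf E&[2]\mathsf O&\mathsf{EE}&\mathsf{EO}&\mathsf{OO}\\\hline
F_1&0.5&0&0.91146&1.43069&0.23458&1.98792&0.30348&0.2258\\
F_2&0&1&7.17670&8.58416&5.69955&11.8315&10.4091&8.443\\
F_3&0.25493&0&1.5&4.50811&5.4734&19.1946&33.885&85.3
\end{array}
\]
Here $[0][2]$ is $1/2$ for $F_1$ and $0$ for $F_2,F_3$.
For $F_3$ we also use $[4][0]=1/4$, $[4][2]\approx2.8065$, $[4][4]\approx4.1045$, $[4]\mathsf E\approx8.5535$ and $[4]\mathsf O\approx11.08$.
Taking differences and rounding up, we obtain
\begin{align}
\E F_1&\leq\mu_2+0.9115\mu_2^2+0.0385\,b_4(\eps+b_4)+\omega^*(0.47\eps+0.138b_4+0.23\omega^*),\label{eqB1}\\
|\E F_2|&\leq7.18\eps^2+2.82\eps b_4+1.84b_4^2+\omega^*(2+11.4\eps+7.42b_4+8.45\omega^*),\label{eqB2}\\
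\E F_3&\leq0.51b_4+1.5\eps^2+6.02\eps b_4+4.11b_4^2+2.79b_4b_6+4.28b_6^2\nonumber\\
&\qquad+\omega^*(11\eps+22.2b_4+34.7b_6+86\omega^*).\label{eqB3}
\end{align}

\emph{Simplification.}
We have $\omega^*/\eps^2=0.06+0.1z\leq\min\{0.15,\,0.06(1+z)^2\}$.
So the last two terms of~\eqref{eqB1}, divided by $\eps^3$, add up to at most
\[0.1232\,\frac{1+6z+z^2}{(1+z)^4}+0.0282+0.0867z=0.18-\frac{P_3(z)}{(1+z)^4}.\]
This proves the first claim.
Next, subtract the right side of~\eqref{eqB3} from $H^*$ and multiply by $(1+z)^4/\eps^2$.
The result is a polynomial in $z$ whose coefficients are at least those of $zP_4(z)$.
This proves the second claim.

For the third, $P_5(z)\geq0$ says that $(2.82\eps b_4+1.84b_4^2)/\eps^2\leq0.48+9.87z-5.15z^2$.
Using $b_4\leq\eps$, $\omega^*\leq0.15\eps^2$ and $\lambda^3\leq0.00755$ in~\eqref{eqB2}, we get
\[|\hat\mu_3|\leq0.00755\,\eps^2(7.78+9.19\eps-1.6\eps^2)\leq(0.98-0.15\eps)\,\omega^*.\]
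For $j\geq5$ we have $|\hat\mu_j|\leq0.52\cdot0.78^{j-5}H(\hat\pi)$.
Summing gives $\omega(\hat\pi)^2\leq\hat\mu_3^2+0.104H(\hat\pi)^2$. Further,
\[\sqrt{0.104}\,H(\hat\pi)\leq0.00191H^*\leq(0.13+0.38\eps)\,\omega^*,\]
because $0.0018-0.005\eps+0.00366\eps^2>0$.
The convex function $(0.98-0.15\eps)^2+(0.13+0.38\eps)^2$ is less than $0.98$ at $\eps=0$ and at $\eps=1.125$.
The third claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_KS}}
Let $\pi\neq\delta_0$ be a fixed point, and let $\eps>0$ be minimal such that $\pi$ is $\eps$-tame.
We show that $\eps=O(\delta)$.

First, $\eps\leq\sqrt5/2$.
Indeed, $\mu_2\leq1$ and $H(\pi)\leq4$.
Moreover $F_1$ is convex in each variable, so $\E F_1$ is at most its average over $\{\pm1\}^2$, which is less than $1.99$.
Hence $\hat\mu_2\leq2/13$.
Since $|\hat\mu_j|\leq0.78^{j-2}\hat\mu_2$, we get $\omega(\pi)\leq\omega(\hat\pi)\leq\hat\mu_2\leq2/13$, which is less than the value of $\omega^*$ at $\sqrt5/2$.

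So Lemma~\ref{Lem_clause} applies.
By minimality, one of the three inequalities in~\eqref{eqTame} is an equality.
It is not the third, because $\omega(\pi)\leq\omega(\hat\pi)<\omega^*$ for small $\delta$.

\emph{Case 1: $H(\pi)=3.2\eps^2$.}
Then $0.8\eps^2\leq\mu_2\leq\eps$.
With $u=\mu_2+0.8\eps^2$, Lemmas~\ref{Lem_var} and~\ref{Lem_clause} give
\[0.8\eps^2+0.23u^2+0.073u^3-0.9115\mu_2^2-0.18\eps^3-H^*/52\leq O(\delta\eps).\]
As a function of $\mu_2\in[0.8\eps^2,\eps]$, the left side has derivative $0.46u+0.219u^2-1.823\mu_2$.
This is negative, because $u\leq\min\{2\mu_2,1+\mu_2\}$.
At $\mu_2=\eps$ the left side is at least $\eps^2P_6(\eps)$.
Hence $\eps=O(\delta)$.

\emph{Case 2: $\mu_2=\eps\geq0.78$.}
By Lemma~\ref{Lem_var} and Bernoulli's inequality,
\[1-\eps\geq(1-D\hat\mu_2/13)^{13}\geq(1-s^*/13)^{13}-O(\delta).\]
At $\eps=0.78$ we have $-13\ln(1-s^*/13)<1.504$ and $-\ln(1-\eps)>1.514$.
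On $[0.78,1)$ the first function has derivative below $4.1$ and the second has derivative above $4.5$.
So $(1-s^*/13)^{13}>1-\eps$ on $[0.78,1]$, and this case is impossible for small $\delta$.

\emph{Case 3: $\mu_2=\eps<0.78$.}
Put $v=\Gamma(\eps)$, $v_0=(1-1/D)v$, $\theta=\theta(v_0)$ and $g_0=e^{-v\tau/(2D)}$.
For every $t$,
\begin{equation}\label{eqTangent}
|g|^{D-1}\re g\geq g_0^D+Dg_0^{D-1}(\re g-g_0)-(\re g)_-.
\end{equation}
If $\re g\geq0$, this is the convexity of the $D$th power.
Otherwise the left side is at least $\re g$, while the first two terms on the right have a negative sum.

Take $\E_t$ in~\eqref{eqTangent}.
By~\eqref{eqFixed} the left side gives $1-\eps$, and by~\eqref{eqGamma} we have $\E_tg_0^D=1-\psi(v)\geq1-\eps$. Hence
\[D\,\E_t\big[e^{-v_0\tau/2}(1-g_0)\big]\leq D\,\E_t\big[e^{-v_0\tau/2}(1-\re g)\big]+\E_t(\re g)_-.\]
Since $1-e^{-y}\geq y-y^2/2$, the left side is at least
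\[v\psi'(v_0)+\frac{v^2}{2D}\psi''(v_0)=\psi'(v_0)\Big(v-\frac{(1-3\theta)v^2}D\Big).\]
Bounding the right side by~\eqref{eqGauss}, we arrive at
\begin{equation}\label{eqMain}
v-\frac{v^2}D\leq D\hat\mu_2+\frac\theta D\big(D^2H(\hat\pi)-3v^2\big)+\frac{\E_t(\re g)_-}{\psi'(v_0)}.
\end{equation}

We estimate the last term.
From $|f_t''(y)|\leq\tau(1-y^2)^{-3/2}$ we get
\[\re f_t(y)\geq1-\tau\big(1-\sqrt{1-y^2}\big)\geq1-0.6151\,\tau y^2\qquad(|y|\leq0.78).\]
Since $(y-1)_+\leq\frac{27}{256}y^4$ and $\E_t\tau^4=1664$, it follows that $\E_t(\re g)_-\leq175.5\,(0.6151\hat\mu_2)^4$.
As $\tau\geq1$, we also have $\psi'(v_0)\geq(1-\psi(v_0))/2\geq(1-\eps)/2$.
Thus, up to a factor $1+O(\delta)$, the last term of~\eqref{eqMain} is at most $\eps^4h(\eps)/(1+3\eps)$, where
\[h(\eps)=0.00176\,(1+0.9115\eps+0.18\eps^2)^4\,\frac{1+3\eps}{1-\eps}.\]
This is a power series with non-negative coefficients, and $h(0)=0.00176$, $h'(0)=0.01345\ldots$ and $h(0.78)<0.294$.
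Hence $h(\eps)\leq0.002+0.014\eps+0.47\eps^2$ on $[0,0.78]$.

Finally, on this interval
\[H^*-3v^2=\eps^2\big(0.14+14\eps+9\eps^2-\tfrac{13}2\eps^3-\tfrac{29}6\eps^4-\tfrac32\eps^5-\tfrac{27}{16}\eps^6\big)\geq0.\]
Insert Lemma~\ref{Lem_clause} and~\eqref{eqGamma} into~\eqref{eqMain} and multiply by $1+3\eps$. This gives
\[(1+3\eps)\Big(v-\frac{v^2}{13}-s^*\Big)-\frac{12\eps}{169}(H^*-3v^2)-\eps^4(0.002+0.014\eps+0.47\eps^2)\leq O(\delta\eps).\]
Multiplying out and rounding down, the left side is at least
\[\eps^2\big(0.0115+0.024\eps-0.376\eps^2+1.045\eps^3-0.633\eps^4-0.068\eps^5-0.053\eps^6-0.01\eps^7\big)\geq\eps^2P_7(\eps).\]
By Fact~\ref{Fact_poly}, $\eps=O(\delta)$.
Since $\mu_2\leq\eps$, the proposition follows.\qed

\begin{thebibliography}{99}

\bibitem{AP} D.~Achlioptas, Y.~Peres: The threshold for random $k$-SAT is $2^k\log2-O(k)$. J.\ Amer.\ Math.\ Soc.\ \textbf{17} (2004).

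\bibitem{ASS} M.~Aizenman, R.~Sims, S.~Starr: Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. Phys.\ Rev.\ B \textbf{68} (2003).

\bibitem{BC} V.~Bapst, A.~Coja-Oghlan: The condensation phase transition in the regular $k$-SAT model. arXiv:1507.03512.

\bibitem{CWZ} Z.~Chen, C.~Wang, X.~Zhang: Zero-freeness for random regular graphs up to the replica symmetry breaking threshold. arXiv:2610.40510.

\bibitem{CEJKK} A.~Coja-Oghlan, C.~Efthymiou, N.~Jaafari, M.~Kang, T.~Kapetanopoulos: Charting the replica symmetric phase. arXiv:1704.01043.

\bibitem{CHLMPP} A.~Coja-Oghlan, M.~Hahn-Klimroth, P.~Loick, N.~M\"uller, K.~Panagiotou, M.~Pasch: Inference and mutual information on random factor graphs. arXiv:2007.07494.

\bibitem{CKM} A.~Coja-Oghlan, T.~Kapetanopoulos, N.~M\"uller: The replica symmetric phase of random constraint satisfaction problems. arXiv:1802.09311.

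\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins, L.~Zdeborov\'a: Information-theoretic thresholds from the cavity method. arXiv:1611.00814.

\bibitem{CP} A.~Coja-Oghlan, W.~Perkins: Spin systems on Bethe lattices. arXiv:1808.03440.

\bibitem{CW} A.~Coja-Oghlan, N.~Wormald: The number of satisfying assignments of random regular $k$-SAT formulas. arXiv:1611.03236.

\bibitem{FL} S.~Franz, M.~Leone: Replica bounds for optimization problems and diluted spin systems. J.\ Stat.\ Phys.\ \textbf{111} (2003).

\bibitem{Gu} Y.~Gu: Exact reconstruction thresholds on hypertrees over a symmetric binary alphabet. arXiv:2606.21699.

\bibitem{GPa} Y.~Gu, A.~Pandey: Community detection in the hypergraph stochastic block model and reconstruction on hypertrees. arXiv:2402.06856.

\bibitem{GPo} Y.~Gu, Y.~Polyanskiy: Weak recovery threshold for the hypergraph stochastic block model. arXiv:2303.14689.

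\bibitem{HLY} K.~He, Z.~Li, K.~Yang: Condensation and counting in random $k$-SAT. arXiv:2612.43793.

\bibitem{pnas} F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian, L.~Zdeborov\'a: Gibbs states and the set of solutions of random constraint satisfaction problems. Proc.\ Natl.\ Acad.\ Sci.\ USA \textbf{104} (2007).

\bibitem{Montanari} A.~Montanari: Estimating random variables from random sparse observations. Eur.\ Trans.\ Telecommun.\ \textbf{19} (2008).

\bibitem{Nishimori} H.~Nishimori: Statistical physics of spin glasses and information processing. Oxford University Press (2001).

\bibitem{Panchenko} D.~Panchenko: The M\'ezard--Parisi formula. arXiv:2610.39545.

\bibitem{PT} D.~Panchenko, M.~Talagrand: Bounds for diluted mean-fields spin glass models. Probab.\ Theory Related Fields \textbf{130} (2004).

\bibitem{RT} P.~Raghavendra, N.~Tan: Approximating CSPs with global cardinality constraints using SDP hierarchies. Proc.\ 23rd SODA (2012).

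\bibitem{Rathi} V.~Rathi, E.~Aurell, L.~Rasmussen, M.~Skoglund: Bounds on threshold of regular random $k$-SAT. arXiv:1002.1290.

\bibitem{RSZ} F.~Ricci-Tersenghi, G.~Semerjian, L.~Zdeborov\'a: Typology of phase transitions in Bayesian inference problems. arXiv:1806.11013.

\bibitem{RU} T.~Richardson, R.~Urbanke: Modern coding theory. Cambridge University Press (2008).

\bibitem{Sly} A.~Sly: Reconstruction for the Potts model. Ann.\ Probab.\ \textbf{39} (2011).

\bibitem{SSZ} A.~Sly, N.~Sun, Y.~Zhang: The number of solutions for random regular NAE-SAT. arXiv:1604.08546.

\end{thebibliography}

\end{document}
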